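\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Sesq}{\mathbf{Sesq}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tensor}{\otimes}
\newcommand{\free}{\mathbin{\square}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ari}{ar}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Obstructions to Higher Gray Tensor Products}
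\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has long been hoped that semi-strict $n$-categories can be defined by iterated enrichment, using in each dimension a monoidal structure analogous to the Gray tensor product. We show that neither higher operads nor factorisation systems can supply such monoidal structures. If the iteration produces algebras of Batanin operads, then for no $n \geq 4$ do they model the $n$-type of the $2$-sphere. If its last tensor product is obtained by orthogonally factorising the map from the free product to the cartesian product, then for no $n \geq 6$ are all weak $n$-categories modelled. Neither result assumes closedness or symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
Enriching three times, starting from sets and using the Gray tensor product at the last step, produces Gray categories, and every tricategory is equivalent to one of these \cite{GPS}. One would like to continue. This means finding monoidal categories $V_0=\Set, V_1, V_2, \ldots$, with $V_{m+1}$ the category of $V_m$-categories and with tensor products equivalent to cartesian products, such that every weak $n$-category is equivalent to an object of $V_n$. This problem motivates Weber's construction \cite{Weber} of free products for the algebras of Batanin's higher operads \cite{Bat98}. His programme has two ingredients. Each $V_n$ is to be the category of algebras of an $n$-operad. Its tensor product is to be found by factorising the comparison from the free product to the cartesian product, as one can do for $2$-categories \cite{BG17}.

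In this article we prove that each of these ingredients, taken by itself, is incompatible with the goal. \emph{If the $V_m$ are categories of algebras of higher operads, then for $n \geq 4$ no object of $V_n$ models the $n$-type of $S^2$.} So among operadic structures, Gray categories are the last to give a coherence theorem by iterated enrichment in monoidal categories. \emph{If the tensor product of $V_{n-1}$ is obtained by factorisation and $n \geq 6$, then some weak $n$-category is not modelled by $V_n$}, whether or not operads are involved.

The closest earlier result is due to Bourke and Gurski \cite{BG15}. Building on \cite{FKL}, and making precise an argument of Crans and Dolan, they rule out a suitable \emph{biclosed} monoidal structure on Gray categories. Enrichment does not require closedness, so this leaves the problem open, and Crans \cite{Crans} had indeed proposed a non-closed tensor product. The square of composable arrows in the Crans--Dolan argument reappears in our proof, but without closedness we cannot assume any formula for the interchange cell of two composites. Our results conflict with the associativity asserted in \cite{Crans}, and in remark(\ref{rem:crans}) we locate the discrepancy. They do not obstruct enrichment in lax \cite{BCW} or skew \cite{BL23} \cite{BL26} monoidal categories, nor semi-strict models of other kinds such as \cite{CH}. They show that in the operadic setting such a weakening is unavoidable.

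The problem is formulated in section(\ref{sec:towers}), where we also explain how operadic tensor products descend to low dimensions. Section(\ref{sec:sesqui}) contains the main algebraic result, theorem(\ref{thm:commute}). It says that if an operadic monoidal structure on sesquicategories joins the two sides of the non-commuting square by a $2$-cell, then scalar $2$-cells from its two factors commute strictly. The method is to insert into a given cell a generator from an extra tensor factor, and to rebracket. In section(\ref{sec:sphere}) we deduce the first of the above results, theorem(\ref{thm:operadic}). The use of $S^2$ as a test case follows Simpson's treatment of strict $3$-groupoids \cite{Simpson}.

Section(\ref{sec:factorisation}) treats factorisation. Example(\ref{ex:gray}) shows that this method does give a symmetric monoidal structure on Gray categories which escapes the first obstruction. However orthogonality makes coherence cells canonical, and we show in theorem(\ref{thm:factorisation}) that this kills a non-zero Whitehead product in a configuration space. We do not settle the problem for tensor products which are neither operadic nor obtained by factorisation, nor for non-operadic factorisations when $n$ is $4$ or $5$.

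\section{Towers of tensor products}\label{sec:towers}

\subsection{Notation and terminology}
Cells are composed in diagrammatic order, and associativity and unit constraints are suppressed. A \emph{$j$-scalar} at an object $x$ is a $j$-cell from the iterated identity of $x$ to itself. An \emph{$m$-operad} is a monad on $m$-globular sets with a cartesian monad morphism into the strict $m$-category monad $T$.

Weak $n$-categories are taken in the sense of Tamsamani, so they are certain $n$-fold simplicial sets $W$. We use the following facts from \cite{Tam} and \cite{Simpson}. The realisation $|W|$ takes equivalences to weak homotopy equivalences. If $W$ is an $n$-groupoid and $1 \leq j \leq n$, then $\pi_j(|W|,x)$ is the set of equivalence classes of $j$-scalars at $x$. The fundamental $n$-groupoid functor $\Pi_n$ preserves the point, weak equivalences and, up to equivalence, finite products, and $|\Pi_nY|$ is naturally weakly equivalent to the $n$-type of $Y$.

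\subsection{Towers and their nerves}
\begin{definition}
A \emph{tower of height $n$} consists of categories $V_0,\ldots,V_n$ with $V_0=\Set$, and for each $m<n$ a monoidal structure $\tensor$ on $V_m$ whose unit is terminal, such that $V_{m+1}$ is the category of small $V_m$-categories.
\end{definition}
\noindent The condition on units is harmless: by the argument of \cite{BG15} section 2, any non-empty unit is terminal.

An object of $V_m$ has an underlying $m$-globular set, and we denote the forgetful functor by $U$. Cells can be composed along their boundaries and whiskered by cells of lower dimension, and identities are strict units for these operations. The $j$-cells are represented by the globe $D^j$, and we write $I=D^1$.

Since the unit is terminal there are projections from $X \tensor Y$ to $X$ and $Y$, giving
\[ \kappa : X \tensor Y \to X \times Y. \]
In particular a tensor product with the empty object is empty. Each object of $Y$ gives an inclusion $X \to X \tensor Y$ and vice versa, so we may regard cells of $X$ and $Y$ as cells of $X \tensor Y$. These inclusions form a \emph{multimap} $(X,Y) \to X \tensor Y$ in the sense of \cite{Weber}, that is, a function on pairs of objects together with a morphism in each variable separately. The \emph{free product} $X \free Y$, when it exists, classifies multimaps. For categories it is the funny tensor product, whose arrows are words in the arrows of the two factors, and whose enriched categories are sesquicategories.

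The \emph{nerve} of a set is itself, and the nerve of $X \in V_{m+1}$ is defined by
\[ (NX)_p = \coprod_{x_0,\ldots,x_p} N\bigl(X(x_0,x_1) \tensor \cdots \tensor X(x_{p-1},x_p)\bigr). \]
Inner faces compose, outer faces project, and degeneracies insert identities.
\begin{definition}
A tower is \emph{admissible} when $N(X \tensor Y) \to NX \times NY$ is an equivalence of weak $m$-categories for all $m<n$ and $X,Y \in V_m$.
\end{definition}
\noindent This makes sense inductively, because the condition for $V_m$ gives the Segal condition for the nerves of objects of $V_{m+1}$. We say that $X \in V_n$ \emph{models} a weak $n$-category $W$ when $NX$ and $W$ are joined by a zigzag of equivalences.

In an admissible tower, parallel cells of $X \tensor Y$ of dimension less than $m$ which have the same image under $\kappa$ are joined by a cell. So for $2 \leq m<n$, writing $a$ and $b$ for the generators of the two factors of $I \tensor I$, we can choose a $2$-cell
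\[ \omega : ab \to ba. \]
Given arrows $x:I \to X$ and $y:I \to Y$ we write $\omega(x;y)$ for $(x \tensor y)(\omega)$.

\subsection{Operadic towers}
\begin{definition}
A tower is \emph{operadic} when for each $m \leq n$ the functor $U$ exhibits $V_m$ as the category of algebras of an $m$-operad.
\end{definition}
\noindent The towers for strict $n$-categories and for Gray categories are operadic \cite{Bat98}. We isolate what this says about the tensor products in
\begin{definition}\label{def:operadic}
Let $V$ be the category of algebras of an $m$-operad, with free algebra functor $F$. A monoidal structure on $V$ with terminal unit is \emph{operadic} when
\begin{enumerate}
\item[(a)] there is a cartesian natural transformation $\ari:U(FX \tensor FY) \to TX \times TY$, where $X$ and $Y$ range over $m$-globular sets; and
\item[(b)] for $X,Y \in V$, tensoring their canonical presentations gives a coequaliser
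\[ FUFUX \tensor FUFUY \rightrightarrows FUX \tensor FUY \to X \tensor Y. \]
\end{enumerate}
\end{definition}
\begin{lemma}
The monoidal structures of an operadic tower are operadic.
\end{lemma}
\begin{proof}
A morphism $c:X \tensor Y \to Z$ of $V_m$ amounts to a $V_m$-category $\langle X,Y;c\rangle$ with objects $0,1,2$, whose homs at $(0,1)$, $(1,2)$ and $(0,2)$ are $X$, $Y$ and $Z$, whose endo-homs are terminal, and whose other homs are empty. For globular sets $X$ and $Y$, the free $V_m$-category on the graph with consecutive homs $X$ and $Y$ is $\langle FX,FY;1\rangle$. So (a) is obtained by evaluating the operad structure of $V_{m+1}$ at the hom $(0,2)$.

For (b) let $c:FUX \tensor FUY \to Z$ coequalise the given pair, with common composite $c'$. The induced pair $\langle FUFUX,FUFUY;c'\rangle \rightrightarrows \langle FUX,FUY;c\rangle$ is the identity on $Z$, and so is $U$-split. By monadicity its coequaliser is created by $U$. This says exactly that $c$ factors uniquely through $X \tensor Y$.
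\end{proof}
Being cartesian over $T$, an $m$-operad preserves the class of maps which are bijective in dimensions at most $k$. It therefore induces a $k$-operad for each $k \leq m$, whose category of algebras we denote by $V^{(k)}$. The truncation functor $\tr:V \to V^{(k)}$ has a fully faithful right adjoint, which in each higher dimension adds one cell between any two parallel cells.
\begin{lemma}\label{lem:truncation}
An operadic monoidal structure on $V$ induces one on $V^{(k)}$ for which $\tr$ is strong monoidal. In an operadic tower $V_{m+1}^{(k+1)}$ is the category of $V_m^{(k)}$-categories. In particular $V_{m+1}^{(1)}=\Cat$.
\end{lemma}
\begin{proof}
Suppose $\tr f$ and $\tr g$ are invertible. By (a), so are $\tr(FUf \tensor FUg)$ and $\tr(FUFUf \tensor FUFUg)$. Since $\tr$ preserves coequalisers, (b) shows that $\tr(f \tensor g)$ is invertible. Thus the monoidal structure descends along the reflection $\tr$ \cite{Day}, and truncating (a) and (b) shows that the result is operadic. Via the right adjoints, both $V_{m+1}^{(k+1)}$ and the category of $V_m^{(k)}$-categories are identified with the $V_m$-categories whose homs lie in $V_m^{(k)}$. Finally the free object of $V_m$ on a point is terminal, so by cartesianness $V_m^{(0)}$ is $\Set$, and by (a) its tensor product is cartesian.
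\end{proof}

\section{Operadic tensor products of categories and sesquicategories}\label{sec:sesqui}

\subsection{Overview}
In this section $k$ is $1$ or $2$, and $\tensor$ is an operadic monoidal structure on $\Cat$ if $k=1$, or on the category $\Sesq$ of sesquicategories if $k=2$. For any monoid $M$ we write $B^kM$ for the object with $k$-cells $M$ and one cell in each lower dimension. Put $S=B^k\N$, with generator $\gamma$. We say that \emph{$k$-scalars commute} when the two copies of $\gamma$ commute in $S \tensor S$. In that case a $k$-scalar of any $X$ commutes in $X \tensor Y$ with a $k$-scalar of any $Y$. We shall see that otherwise $\tensor$ is very rigid. The reverse of $\tensor$ is again operadic, and so the roles of the two factors may be exchanged in any argument.

\subsection{Schemes}
A \emph{scheme} is the free object on a globular pasting diagram of dimension at most $k$. Those of dimension at most $1$ are the ordinals $[p]$. In general a scheme is a string of \emph{columns}, each of which is an arrow or a string of vertically composable $2$-cells. Every cell of a scheme lies in a smallest subscheme, and involves each generating $k$-cell of that subscheme exactly once. For schemes $P$ and $Q$, a cell of $P \tensor Q$ is \emph{full} when neither of its projections lies in a proper subscheme.
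\begin{lemma}\label{lem:schemes}
\begin{enumerate}
\item Each cell of a tensor product $P \tensor Q$ of schemes is the image of a full cell of $P' \tensor Q'$, where $P'$ and $Q'$ are the smallest subschemes containing its projections.
\item $X \tensor Y$ is the colimit of the $P \tensor Q$, taken over all morphisms $f:P \to X$ and $g:Q \to Y$ out of schemes.
\item Each $k$-cell of $X \tensor Y$ is a composite of whiskerings of cells $(f \tensor g)(s)$ with $s$ full.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof only, $P$ and $Q$ denote pasting diagrams. Let $X$ and $Y$ be globular sets. A $j$-cell of $TX$ is in a unique way the image of the total composite of a pasting diagram $P$ of dimension at most $j$, along a map $P \to X$. So by (a) each $j$-cell $t$ of $FX \tensor FY$ is in a unique way of the form $(Ff \tensor Fg)(t_0)$, where $\ari(t_0)$ is a pair of total composites.

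The map $\ari$ agrees with the projections followed by the quotient maps $FX \to TX$ and $FY \to TY$. Indeed by induction on $j$ the two agree on the boundary of $t_0$, and $j$-cells of $TP$ and $TQ$ are determined by their boundaries. Thus the condition on $t_0$ is that it be full, and (1) follows.

For (2) let $X$ and $Y$ be algebras and let $c_{f,g}:FP \tensor FQ \to Z$ be a cocone, indexed by maps $f:P \to UX$ and $g:Q \to UY$. On cells of $FUX \tensor FUY$ define $c(t)=c_{f,g}(t_0)$ using the above expression for $t$. By its uniqueness, $c \circ (Ff \tensor Fg)=c_{f,g}$ for all $f$ and $g$. A composable pair in $TUX \times TUY$ lifts to a composable pair in $TP \times TQ$, where $(P,Q)$ is the shape of its composite. By (a), composable pairs in $FUX \tensor FUY$ therefore lift to some $FP \tensor FQ$, and so $c$ is a morphism. Any morphism $FP \to FUX$ factors through $Ff':FP' \to FUX$ for some pasting diagram $f':P' \to UX$, and similarly for $Y$. So the cocone condition shows that $c$ coequalises the pair in (b) on the image of each $FP \tensor FQ$, hence everywhere. This gives the required morphism out of $X \tensor Y$, and each step was forced.

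By (2) the images of the $f \tensor g$ generate $X \tensor Y$, so (3) follows from (1).
\end{proof}

\subsection{One letter at a time}
The \emph{letters} of a $k$-cell of $P \tensor Q$ are the generating $k$-cells of $P$ and $Q$ which occur in its projections. When a cell is written as a composite of whiskered cells, its letters are partitioned among the factors. For a generating $k$-cell $\alpha$ of $P$, let $\deg_\alpha:P \to S$ send $\alpha$ to $\gamma$ and the other generators to identities. We use the same name for its composite with a projection.
\begin{lemma}\label{lem:letters}
If $k$-scalars do not commute, then each $k$-cell $t$ of a tensor product $P \tensor Q$ of schemes is a composite of cells with at most one letter.
\end{lemma}
\begin{proof}
We use induction on the number of letters. Suppose $t$ has distinct letters $\alpha$ and $\beta$, where by symmetry $\alpha$ is in $P$. Form $P'$ by subdividing $\alpha$ into $\alpha'$ followed by $\alpha''$. Let $j:P \to S \tensor P'$ send $\alpha$ to $\alpha'\gamma\alpha''$, with $\gamma$ whiskered by the intermediate arrow if $k=2$, and fix the other generators. Put
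\[ z=(j \tensor 1)(t) \in S \tensor (P' \tensor Q). \]
By lemma(\ref{lem:schemes}) for this bracketing, $z$ is a composite of whiskered cells $(f \tensor g)(s)$ with $s$ full and $g:R \to P' \tensor Q$. So the projection $t'$ of $z$ to $P' \tensor Q$ is a composite of whiskerings of the cells $g(\rho)$, where $\rho$ runs once through the generating $k$-cells of the various $R$.

Suppose that $\alpha'$ and $\alpha''$ are letters of the same $g(\rho)$. They occur in no other, so $\deg_{\alpha'} \circ g=\deg_{\alpha''} \circ g$ for every $g$. Hence $1 \tensor \deg_{\alpha'}$ and $1 \tensor \deg_{\alpha''}$ agree on $z$. But by the definition of $j$ they send $z$ to the two different composites of the generators of $S \tensor S$, a contradiction.

Thus one of $\alpha'$ and $\alpha''$ lies in a different $g(\rho)$ from $\beta$. Let $r:P' \to P$ send that one to $\alpha$ and the other to an identity. Then $t=(r \tensor 1)(t')$ is a composite in which $\alpha$ and $\beta$ lie in different factors, and the inductive hypothesis applies to each factor.
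\end{proof}
\noindent The first consequence is an operadic counterpart of the theorem of Foltz, Kelly and Lair \cite{FKL}.
\begin{corollary}\label{cor:funny}
If $k=1$ and $1$-scalars do not commute, then the canonical monoidal comparison $X \free Y \to X \tensor Y$ is invertible.
\end{corollary}
\begin{proof}
Both sides are the colimits of their values at schemes, so let $X=P$ and $Y=Q$ be schemes. By lemma(\ref{lem:schemes})(1) the comparison is bijective on objects, and an arrow with at most one letter is a generator or an identity. By lemma(\ref{lem:letters}) the comparison is full. Two distinct parallel words differ in the order of some $\alpha$ from $P$ and $\beta$ from $Q$, and are then distinguished by $\deg_\alpha \tensor \deg_\beta$.
\end{proof}
\begin{corollary}\label{cor:nu}
If $k=2$ and $2$-scalars do not commute, then for all monoids $M$ and $M'$ there is a morphism
\[ \nu : B^2M \tensor B^2M' \to B^2(M \ast M') \]
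compatible with the two inclusions and the two projections, where $\ast$ is the free product of monoids.
\end{corollary}
\begin{proof}
Write a $2$-cell $t$ of $P \tensor Q$ as in lemma(\ref{lem:letters}), and list its letters in order. This word depends only on $t$. For the order of two letters from the same scheme is seen in a projection of $t$, and by lemma(\ref{lem:schemes})(1) the order of $\alpha$ from $P$ and $\beta$ from $Q$ is seen in $(\deg_\alpha \tensor \deg_\beta)(t)$. Given $f:P \to B^2M$ and $g:Q \to B^2M'$, evaluating words defines a morphism $P \tensor Q \to B^2(M \ast M')$. It is the unique one which, on a cell whose letters all come from one factor, is given by projecting to that factor and applying $f$ or $g$. So these morphisms form a cocone, and lemma(\ref{lem:schemes})(2) gives $\nu$.
\end{proof}

\subsection{Structural cells}\label{ssec:structural}
Until theorem(\ref{thm:commute}) we assume that $k=2$, that $2$-scalars do not commute, and that $\tensor$ is the funny tensor product on underlying categories.

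Let $Z=B^2\Z$, and let $L$ be the sesquicategory with one object, arrows $\N$ and only identity $2$-cells. A \emph{cochain} on $X$ is a morphism $X \to Z$, and a \emph{grading} is a morphism $X \to L$. An arrow $u$ of $L \tensor L$ is a word in two generators. Let $\inv(u)$ be the number of pairs in $u$ consisting of an occurrence of the second generator and a later occurrence of the first. By projecting, one sees that the source and target of a $2$-cell contain each generator equally often. Hence
\[ \chi(z:u \to v) = \inv(v)-\inv(u) \]
is unchanged by whiskering, and is a cochain on $L \tensor L$. We also write $\chi$ for its restriction to $I \tensor I$.

A $2$-cell of $X \tensor Y$ is \emph{structural} when it comes from $[p] \tensor [q]$ along some $[p] \to X$ and $[q] \to Y$. Whiskerings of structural cells are structural. By lemma(\ref{lem:schemes})(1), the structural cells in a tensor product of schemes are those without letters.
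\begin{proposition}\label{prop:generation}
Each $2$-cell of $X \tensor Y$ is a composite of structural cells and whiskered $2$-cells of $X$ and of $Y$.
\end{proposition}
\begin{proof}
First we define an invariant of $2$-cells $y:u \to v$ of $S \tensor (L \tensor L)$ whose projection to $S$ is $\gamma$. Writing $\tau$ for the generator of $\Z$, we have $\nu(1 \tensor \chi)(y)=\tau^i\gamma\tau^{i'}$ in $\N \ast \Z$, and we put $m(y)=\inv(u)+i$. A cell $u \to v$ with trivial projection to $S$ is sent to $\tau^{\inv(v)-\inv(u)}$, so composing with such cells does not change $m$.

By lemmas(\ref{lem:schemes}) and (\ref{lem:letters}) and symmetry, it suffices to treat a full cell $t$ of $P \tensor [q]$ with a single letter $\alpha$. We use induction on $q$. If $q=0$ then $t$ is a $2$-cell of $P$. Otherwise subdivide a generator $d$ of $[q]$ into $d'd''$, obtaining $[q{+}1]$. Let $j:[q] \to [q{+}1] \tensor L$ send $d$ to $d'ed''$, where $e$ generates $L$, and fix the other generators. Put
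\[ z=(1 \tensor j)(t) \in (P \tensor [q{+}1]) \tensor L, \]
and let $t'$ be its projection to $P \tensor [q{+}1]$. Write $z$ as a composite of whiskered cells $(f \tensor g)(s)$ with $s$ full. Exactly one factor $z_0$ involves $\alpha$. For the corresponding $f:R \to P \tensor [q{+}1]$, exactly one generating $2$-cell $\rho$ of $R$ is such that $\zeta=f(\rho)$ has the letter $\alpha$. Thus $t'$ is a composite of structural cells and a whiskering of $\zeta$.

We claim that $d'$ and $d''$ do not both occur in the source of $\zeta$. Suppose they do. Let $\pi',\pi'':P \tensor [q{+}1] \to S \tensor L$ be the tensor products of $\deg_\alpha$ with the gradings which count $d'$ and $d''$ respectively. Then $\pi' \circ f=\pi'' \circ f$, as we check on generators.
\begin{itemize}
\item Both send arrows in the column of $\rho$ to the generator of $L$, and other generating arrows to identities.
\item Both send generating $2$-cells other than $\rho$ to identities, since structural cells of $S \tensor L$ lie in $1 \tensor L$.
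\item One has $\pi'(\zeta)=\pi'(t')$ and $\pi''(\zeta)=\pi''(t')$. Each of these is the image of $t$ under the tensor product of $\deg_\alpha$ with the grading which counts $d$.
\end{itemize}
The whiskers of $z_0$ contain neither $d'$ nor $d''$. So $\pi' \tensor 1$ and $\pi'' \tensor 1$ agree on $z_0$, and therefore $(\pi' \tensor 1)(z)$ and $(\pi'' \tensor 1)(z)$ have the same invariant $m$. But these cells come from $S \tensor L$, along the morphisms $L \to L \tensor L$ which pick out the words $d'e$ and $ed''$. Since $\chi$ vanishes on the image of $L$, their invariants are $\inv(d'e)=0$ and $\inv(ed'')=1$. This proves the claim.

Choose one of $d'$ and $d''$ which does not occur in the source of $\zeta$, and let $r:[q{+}1] \to [q]$ send it to $d$ and the other to an identity. Then $t=(1 \tensor r)(t')$ is a composite of structural cells and a whiskering of $(1 \tensor r)(\zeta)$. The second projection of this last cell omits $d$, so by lemma(\ref{lem:schemes})(1) the inductive hypothesis applies to it.
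\end{proof}

\subsection{Recording the order of crossings}
Let $G=\Z \ast \Z$ be the free group on $\sigma$ and $\tau$.
\begin{lemma}\label{lem:Phi}
Given a cochain $h$ on $X$ and gradings $\ell$ on $X$ and $\ell'$ on $Y$, there is a unique morphism $\Phi:X \tensor Y \to B^2G$ which sends each $2$-cell $\xi$ of $X$ to $\sigma^{h(\xi)}$, each $2$-cell of $Y$ to $1$, and each structural cell $z$ to $\tau^{\chi(\ell \tensor \ell')(z)}$.
\end{lemma}
\begin{proof}
Uniqueness is given by proposition(\ref{prop:generation}). It implies that $\Phi$ is natural in $(X,h,\ell)$ and $(Y,\ell')$, so by lemma(\ref{lem:schemes})(2) we may suppose that $X$ and $Y$ are schemes. Define $X \to Z \tensor L$ by sending a generating arrow $x$ to $\ell(x)$, and a generating $2$-cell $\xi:x \to x'$ to the scalar $h(\xi)$ whiskered by $\ell(x)=\ell(x')$. The composite
\[ X \tensor Y \longrightarrow Z \tensor L \tensor L \xrightarrow{\ 1 \tensor \chi\ } Z \tensor Z \xrightarrow{\ \nu\ } B^2G \]
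has the required values.
\end{proof}
\noindent Symmetrically, if instead $h$ is a cochain on $Y$, there is a unique $\Psi:X \tensor Y \to B^2G$ which is $\sigma^h$ on $2$-cells of $Y$, is trivial on those of $X$, and is given by the same formula as $\Phi$ on structural cells.

\subsection{The commutativity theorem}
\begin{theorem}\label{thm:commute}
Let $\tensor$ be an operadic monoidal structure on $\Sesq$ which is the funny tensor product on underlying categories. If $I \tensor I$ contains a $2$-cell $\omega:ab \to ba$, then $2$-scalars commute.
\end{theorem}
\begin{proof}
Suppose not, so that the assumptions of section(\ref{ssec:structural}) hold. Name the generators of the three factors of $(I \tensor I) \tensor L$ as $e$, $c$ and $d$. For each of the words $y=cd$ and $y=dc$ put $z_y=\omega(e;y)$. Let
\[ \Phi_e,\Phi_c : (I \tensor I) \tensor L \to B^2G \]
be given by lemma(\ref{lem:Phi}), with $h=\chi$, $\ell'$ the identity, and $\ell$ the grading which counts $e$ or $c$ respectively.

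\emph{Step 1: $\Phi_c(z_{cd})=\Phi_c(z_{dc})=\sigma$.} Consider
\[ \Xi=\nu(\chi \tensor \chi):(I \tensor I) \tensor (L \tensor L) \to B^2G, \]
where the last two generators are named $d_1$ and $d_2$, and let $j:I \to I \tensor L$ pick out $cd_1$. We claim that $\Xi \circ (1 \tensor j \tensor 1)=\Phi_c$. A $2$-cell $\xi$ of $I \tensor I$ is sent by $1 \tensor j \tensor 1$ into $(I \tensor I) \tensor (L \tensor 1)$. There the second $\chi$ is trivial, and $\Xi$ gives $\sigma^{\chi(\xi)}$. Since arrows of tensor products are words, a structural cell is sent into the image of some $[p] \tensor (L \tensor L)$. There the first $\chi$ is trivial, and $\Xi$ gives the required power of $\tau$. This proves the claim.

Now $1 \tensor j \tensor 1$ sends $z_{cd}$ and $z_{dc}$ to $\omega(e;cd_1d_2)$ and $\omega(e;d_2cd_1)$. Each of these comes from $(I \tensor I) \tensor [2]$ along a path $[2] \to L \tensor L$, on which $\chi$ is trivial. So $\Xi$ sends each to $\sigma^{\chi(\omega)}=\sigma$.

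\emph{Step 2: $\Phi_e(z_{cd})=\Phi_e(z_{dc})$.} Taking projections as cochains and gradings, we have $\Phi$ on $(L \tensor Z) \tensor L$ and $\Psi$ on $L \tensor (Z \tensor L)$. By two applications of proposition(\ref{prop:generation}), the $2$-cells of $L \tensor Z \tensor L$ are generated by those of $Z$ and the structural cells of $L \tensor 1 \tensor L$. On these $\Phi$ and $\Psi$ agree, so $\Phi=\Psi$. Let $\Theta$ be the composite of this morphism with
\[ 1 \tensor \chi \tensor 1 : L \tensor I \tensor I \tensor L \to L \tensor Z \tensor L, \]
and name the four generators of its domain $a,b,c,d$. By the naturality of $\Phi$, substituting $ab:I \to L \tensor I$ into the first two factors of $\Theta$ gives $\Phi_e$. Hence
\[ \Phi_e(z_y)=\Theta(\omega(ab;y)). \]
By the naturality of $\Psi$, substituting $y:I \to I \tensor L$ into the last two factors of $\Theta$ gives the morphism $\Psi$ on $L \tensor (I \tensor I)$ for the cochain $\chi$ and the grading which counts the last generator. This morphism does not depend on $y$, and so neither does $\Theta(\omega(ab;y))$.

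\emph{Step 3: the contradiction.} Define a function on $G$ by
\[ \area(\tau^{j_0}\sigma^{i_1}\tau^{j_1}\cdots\sigma^{i_r}\tau^{j_r})=\sum_{s=1}^r i_s(j_0+\cdots+j_{s-1}). \]
It is unchanged by cancellation, hence well defined. Decompose $z_y$ as in proposition(\ref{prop:generation}) for the bracketing $(I \tensor I) \tensor L$. The values of $\chi$ on the $2$-cells $\xi$ of $I \tensor I$ which occur sum to $\chi(\omega)=1$. If $\chi(\xi) \neq 0$ then the source of $\xi$ contains both $e$ and $c$, so the corresponding factor is $\xi d$ or $d\xi$. Let $m_y$ be the sum of the $\chi(\xi)$ over the factors of the form $d\xi$.

For $x \in \{e,c\}$ and a word $u$ in $e,c,d$, let $\inv_x(u)$ be $1$ if $d$ precedes $x$ and $0$ otherwise. In $\Phi_x(z_y)$, the total exponent of $\tau$ before a factor with source $u$ is $\inv_x(u)-\inv_x(ey)$. Therefore
\[ \area\Phi_x(z_y)=m_y-\inv_x(ey). \]
We have $\inv_c(ecd)=0$ and $\inv_c(edc)=1$, so step 1 gives $m_{cd}=0$ and $m_{dc}=1$. We have $\inv_e(ecd)=\inv_e(edc)=0$, so step 2 gives $m_{cd}=m_{dc}$.
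\end{proof}
\begin{remark}\label{rem:crans}
The tensor product of \cite{Crans} is treated in \cite{BCW} as arising from a $4$-operad. By lemma(\ref{lem:truncation}) and theorem(\ref{thm:commute}) it cannot then be associative and also have non-commuting $2$-scalars. One can see directly that it is associativity which fails. In dimensions at most $2$, Crans' presentation adjoins to the free product a $2$-cell $\omega(x;y)$ for each pair of arrows, compatibly with composites and identities in each variable. With this presentation $I \tensor (I \tensor [2])$ is the free sesquicategory on the squares of a $1 \times 1 \times 2$ grid. In $(I \tensor I) \tensor [2]$ however, expanding $\omega(ab;cd)$ in its two variables in either order identifies two distinct composites of four squares. This does not affect Crans' $4$-teisi as structures given by explicit axioms, as in \cite{BL26}. Nothing below depends on this remark.
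\end{remark}

\section{Operadic towers and the $2$-sphere}\label{sec:sphere}
Write $\eta^*:\pi_j \to \pi_{j+1}$ for precomposition with the Hopf map when $j=2$, and with its suspension when $j=3$. For $S^2$ the composite $\pi_2 \to \pi_3 \to \pi_4$ is the surjection $\Z \to \Z/2$.
\begin{theorem}\label{thm:operadic}
For any admissible operadic tower of height $n \geq 4$ there is $j \in \{2,3\}$ such that
\[ \eta^* : \pi_j(|NX|,x) \to \pi_{j+1}(|NX|,x) \]
is zero for every $X \in V_n$ whose nerve is an $n$-groupoid and every object $x$. In particular no object of $V_n$ models $\Pi_nS^2$.
\end{theorem}
\begin{proof}
At least one of the following holds:
\begin{enumerate}
\item $1$-scalars commute in $V_{n-1}^{(1)}$;
\item $1$-scalars commute in $V_{n-2}^{(1)}$;
\item $V_{n-1}^{(2)}=\Sesq$ and $2$-scalars commute there.
\end{enumerate}
For if (1) and (2) fail, then both these monoidal structures on $\Cat$ are the funny tensor product by corollary(\ref{cor:funny}). By lemma(\ref{lem:truncation}), $V_{n-1}^{(2)}$ is then $\Sesq$, with an operadic monoidal structure which is the funny tensor product on underlying categories. Admissibility provides $\omega$, and theorem(\ref{thm:commute}) gives (3).

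Let $M$ be the monoid $X(x,x)$ in $V_{n-1}$. Let $E_p$ be the monoid in $V_{n-2}$ of endomorphisms of the unit object of $M^{\tensor p}$. Let $K$ be the realisation of the double nerve $(p,q) \mapsto \N^{pq}$ of the commutative monoid $\N$. It is a $K(\Z,2)$, and so $\pi_3K=0$.

In case (1) represent an element of $\pi_2$ by a $2$-scalar $\alpha$ of $X$, that is, a $1$-scalar of $M$. Its $p$ copies in $M^{\tensor p}$ commute, so they give a homomorphism from $\N^p$ to the monoid of $1$-scalars of $M^{\tensor p}$, compatibly with the simplicial operators in $p$. Taking $q$-tuples gives a bisimplicial map $\N^{pq} \to (NX)_{p,q,0,\ldots,0}$. So the class of $\alpha$ factors through $K$, and $\eta^*$ kills it.

In the other cases represent an element of $\pi_3$ by a $3$-scalar $\alpha$ of $X$. In case (2) its $q$ copies commute as $1$-scalars of $E_1^{\tensor q}$. In case (3) its $p$ copies commute as $2$-scalars of $M^{\tensor p}$. As before we obtain a bisimplicial map
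\[ \N^{qr} \to (NX)_{1,q,r,0,\ldots,0} \qquad\text{or}\qquad \N^{pr} \to (NX)_{p,1,r,0,\ldots,0} \]
respectively. Both its faces in the remaining direction are constant at $x$, so it realises to a map $\Sigma K \to |NX|$. The class of $\alpha$ is the composite of this map with the suspension of a map $S^2 \to K$. Since $\pi_3K=0$, it is killed by the suspension of the Hopf map.
\end{proof}
\noindent The bound $n \geq 4$ is sharp by the coherence theorem for tricategories \cite{GPS}.

\section{Tensor products obtained by factorisation}\label{sec:factorisation}

\subsection{Overview}
We now drop the operadic hypothesis. Fix an admissible tower of height $n$ and put $V=V_{n-1}$.
\begin{definition}
A morphism $p:Y \to Y'$ of $V$ is a \emph{right map} when for every multimap $f:(A,B) \to Y$, each extension of $p \circ f$ to $A \tensor B \to Y'$ lifts uniquely to an extension $A \tensor B \to Y$ of $f$. We say that $\tensor$ is \emph{obtained by factorisation} when every $\kappa$ is a right map.
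\end{definition}
\noindent This holds whenever $V$ has free products and $A \free B \to A \tensor B \to A \times B$ is the factorisation provided by some orthogonal factorisation system. Right maps include the identities and are closed under composites and cartesian products. The following example shows that such tensor products need a separate treatment.
\begin{example}\label{ex:gray}
Let $\mathcal{M}$ be the class of Gray functors which are bijective on the invertible $2$-cells between any two arrows, and on the $3$-cells between any two $2$-cells. It is closed under products, and is the right class of an orthogonal factorisation system $(\mathcal{E},\mathcal{M})$ generated by two identity-on-objects maps. For such a map $i$, the map $i \free C$ is a pushout of a coproduct of copies of $i$. Since $\free$ is closed \cite{Weber}, it follows that $\mathcal{E}$ is closed under $\free$. Bourke and Gurski prove in \cite{BG17} section 1 that under these two closure conditions, factorising the symmetric monoidal comparison $A \free B \to A \times B$ gives a symmetric monoidal structure $\tensor$.

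Here $\kappa$ is bijective on objects, surjective on arrows and fully faithful on $3$-cells. Each arrow over $(a,b)$ is isomorphic to $ab$ over the identity, so $\kappa$ is also full on $2$-cells. We therefore have an admissible tower of height $4$.

For a monoid $M$ and $k \in \{1,2\}$, let $C_kM$ be the Gray category with $k$-cells $M$, one cell in each lower dimension, and one cell between any parallel pair in each higher dimension. The map $C_k(\N \ast \N) \to C_k\N \times C_k\N$ is in $\mathcal{M}$, so $C_k\N \tensor C_k\N$ maps to $C_k(\N \ast \N)$ compatibly with the inclusions. Thus neither $1$-scalars nor $2$-scalars commute, and by theorem(\ref{thm:commute}) this tower is not operadic.
\end{example}
\noindent From now on $n \geq 6$ and the tensor product of $V$ is obtained by factorisation.

\subsection{Canonical fillers}
\begin{lemma}\label{lem:fillers}
For each right map $p:Y \to Y'$ and parallel $3$-cells $u,v$ of $Y$ with $pu=pv$, there is a $4$-cell $\theta_p(u,v):u \to v$. These can be chosen so that $\theta_p(u,u)$ is an identity, and so that they are preserved by commutative squares between right maps.
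\end{lemma}
\begin{proof}
Let $u$ and $v$ be parallel $j$-cells with $pu=pv$, where $1 \leq j \leq 3$. There is a multimap $(I,D^j) \to Y$ which is $u$ and $v$ at the two objects of $I$, and which sends the copies of the generator $a$ of $I$ to identities. Lifting the composite of the projection $I \tensor D^j \to D^j$ with $pu$ gives $d_{u,v}:I \tensor D^j \to Y$. By uniqueness $d_{u,v}$ is preserved by squares, $d_{u,u}$ factors through the projection, and the restriction of $d_{u,v}$ to either face of $D^j$ factors through the projection to that face.

We now choose cells in the $I \tensor D^j$, using subscripts $0$ and $1$ for the two copies of a cell of $D^j$. The top cells of $D^1$, $D^2$ and $D^3$ are named $f$, $\alpha:f \to g$ and $\rho:\alpha \to \beta$. Choose in turn
\begin{align*}
e(f) &: f_0a \to af_1, \\
e(\alpha) &: (\alpha_0a)\,e(g) \to e(f)\,(a\alpha_1), \\
e(\rho) &: \bigl((\rho_0a)\,e(g)\bigr)\,e(\beta) \to e(\alpha)\,\bigl(e(f)\,(a\rho_1)\bigr),
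\end{align*}
where in each line the earlier choices are transported along face maps. At each stage the two sides are parallel and have the same image in $I \times D^j$. So the cell exists by admissibility, and its image in $I \times D^j$ is an identity. For $j=3$ the morphism $d_{u,v}$ sends $a$, $e(f)$, $e(g)$, $e(\alpha)$ and $e(\beta)$ to identities, and we put $\theta_p(u,v)=d_{u,v}(e(\rho))$.
\end{proof}

\subsection{A weak $n$-category of configurations}
Let $C_{p,q,r}$ be the space of finite subsets of $\R^3$ in which each point has a label in $\{1,2,3\}$ and a \emph{box} in $\{1,\ldots,p\} \times \{1,\ldots,q\} \times \{1,\ldots,r\}$. We require, for $i=1,2,3$, that if one point has a smaller $i$-th box index than another, then it has a smaller $i$-th coordinate. This is a trisimplicial space, in which inner faces merge adjacent layers of boxes and outer faces discard the points of the first or last layer. The Segal maps $C_{p,q,r} \to (C_{1,1,1})^{pqr}$ are homotopy equivalences, and $C_{p,q,r}$ is a point if $pqr=0$. So applying $\Pi_{n-3}$ levelwise gives a weak $n$-category $W_n$. It is the triple delooping of the $(n{-}3)$-type of the free $E_3$-space on three generators.

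Suppose that $X \in V_n$ models $W_n$, and choose an object $x$. Define $M$ and $E_p$ as in the proof of theorem(\ref{thm:operadic}), and let $H_{p,q} \in V_{n-3}$ be the monoid of endomorphisms of the unit object of $E_p^{\tensor q}$. The trisimplicial space
\[ Y_{p,q,r}=|N(H_{p,q}^{\tensor r})| \]
is the realisation of the triple loop object of $NX$ at $x$. Loop objects are invariant under equivalences and under replacing the base point by an equivalent one. So $Y$ is joined by a zigzag of levelwise weak equivalences to the levelwise $(n{-}3)$-type of $C$. Note that $n-3 \geq 3$.

An assignment $c$ of boxes to some of the labels determines the component $C_c$ of configurations having just one point for each of those labels, in the given box. Let $Y_c$ be the corresponding component of $Y$. When $q=r=1$ we write $c$ as an ordered partition, as in $Y_{1|23}$. Writing $\Conf_j$ for the space of $j$ distinct ordered points in $\R^3$, we have the following.
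\begin{itemize}
\item $Y_{12}$ and $Y_{123}$ are the $(n{-}3)$-types of $\Conf_2$ and $\Conf_3$.
\item $Y_c$ is contractible if all the blocks of $c$ are singletons.
\item Discarding an outer block which is a singleton is a weak equivalence.
\end{itemize}

Choose objects $\alpha_1,\alpha_2,\alpha_3$ of $H_{1,1}$ in the components $Y_1,Y_2,Y_3$. They are $2$-scalars of $M$. When working in $Y_c$, we write $\alpha_i$ for the copy in the tensor factor specified by $c$. For objects $\alpha,\beta$ of $H_{p,1}$, let $\iota(\alpha,\beta):\alpha\beta \to \beta\alpha$ be the image of $\omega(\alpha;\beta)$ under the multiplication $E_p \tensor E_p \to E_p$, and put
\[ \lambda(\alpha,\beta)=\iota(\alpha,\beta)\,\iota(\beta,\alpha):\alpha\beta \to \alpha\beta. \]
This is an identity if $\alpha$ or $\beta$ is. The loop $\lambda(\alpha_1,\alpha_2)$ in $Y_{12}$ comes from each of the contractible spaces $Y_{1|2}$ and $Y_{2|1}$. The two resulting null-homotopies form a map $s_{12}:S^2 \to Y_{12}$, and $s_{23}$ is defined likewise.
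\begin{lemma}\label{lem:generator}
The map $s_{12}$ generates $\pi_2Y_{12} \cong \Z$, and similarly for $s_{23}$.
\end{lemma}
\begin{proof}
A sign vector $\varepsilon \in \{-,0,+\}^3$ assigns boxes to the labels $1$ and $2$. In the $i$-th direction we use one layer if $\varepsilon_i=0$, and otherwise two layers in the order given by $\varepsilon_i$. Merging layers replaces signs by $0$. For $\varepsilon \neq 0$ the $C_\varepsilon$ form a cover of $C_0=\Conf_2$ by convex open sets, closed under non-empty intersections. So these $Y_\varepsilon$ are contractible, and $\hocolim_{\varepsilon \neq 0}Y_\varepsilon \to Y_{12}$ is an isomorphism on $\pi_2$.

Give $S^2$ the cell structure with two vertices, two edges and two discs, indexed by the non-zero values of $\varepsilon_3$, $\varepsilon_2$ and $\varepsilon_1$ respectively. Let $S_\varepsilon$ be the closed cell indexed by the last non-zero entry of $\varepsilon$. Map it to $Y_\varepsilon$ as follows. A vertex goes to the pair $(\alpha_1,\alpha_2)$ or $(\alpha_2,\alpha_1)$. An edge goes to $\omega(\alpha_1;\alpha_2)$ or $\omega(\alpha_2;\alpha_1)$. A disc goes to a null-homotopy of the loop formed by $\iota(\alpha_1,\alpha_2)$ and $\iota(\alpha_2,\alpha_1)$. These maps are natural in $\varepsilon$, are weak equivalences, and together induce $s_{12}$. So the above isomorphism factors through $\pi_2(s_{12})$, which is therefore surjective.
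\end{proof}

\subsection{The obstruction}
\begin{theorem}\label{thm:factorisation}
Consider an admissible tower of height $n \geq 6$ in which the tensor product of $V_{n-1}$ is obtained by factorisation. Then no object of $V_n$ models $W_n$.
\end{theorem}
\begin{proof}
Suppose that $X$ does, and keep the above notation. We shall construct a map $S^2 \times S^2 \to Y_{123}$ which cannot exist.

\emph{Step 1: a compatible family of tori.} For each ordered partition $c$ of $\{1,2,3\}$ into $p$ blocks, consider the endomorphisms
\[ l_1=\lambda(\alpha_1,\alpha_2)\,\alpha_3 \qquad\text{and}\qquad l_2=\alpha_1\,\lambda(\alpha_2,\alpha_3) \]
of $\alpha_1\alpha_2\alpha_3$ in $H_{p,1}$. They are $3$-cells of $M^{\tensor p}$. Let $p \geq 2$. Each projection $M^{\tensor p} \to M$ sends some $\alpha_i$, and hence at least one of $l_1$ and $l_2$, to an identity. So $l_1l_2$ and $l_2l_1$ have the same image under the right map $M^{\tensor p} \to M^p$, and lemma(\ref{lem:fillers}) gives $\theta^c:l_1l_2 \to l_2l_1$.

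These cells are preserved by merging two of three blocks. For instance $l_1l_2$ and $l_2l_1$ already have the same image under $M \tensor M^{\tensor 2} \to M \times M^{\tensor 2}$. There are commutative squares from this right map to both $M^{\tensor 3} \to M^3$ and $M^{\tensor 2} \to M^2$, given on domains by the identity and by multiplying the last two factors. Similarly, discarding an outer block sends $\theta^c$ to an identity.

Build a torus $\mathbb{T}=S^1 \times S^1$ from loops $l_1$ and $l_2$, two triangles for their composites in either order, and a bigon between the composites. Each $\theta^c$ gives a map $\mathbb{T} \to Y_c$, compatibly with merging. The six partitions with three blocks and the six with two are the edges and vertices of a hexagon, which is connected. So all these maps induce the same map $\theta:\mathbb{T} \to Y_{123}$.

\emph{Step 2: extending $\theta$.} Let $D$ be the $2$-disc. For $c$ with three blocks $Y_c$ is contractible, so it provides an extension $\phi_c:D \times D \to Y_{123}$ of $\theta$, unique up to homotopy relative to $\mathbb{T}$. Suppose $c$ and $c'$ both merge to a partition $w$ with two blocks. Then $\mathbb{T}$ maps to the homotopy pullback $P$ of $Y_c \to Y_w \leftarrow Y_{c'}$. Discarding the singleton block of $w$ gives a weak equivalence from $P$ to the analogous homotopy pullback $P'$ for two labels.

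If the singleton is $\{2\}$ then $\mathbb{T} \to P'$ is constant. So $\mathbb{T} \to P$ extends over $D \times D$, and $\phi_c$ and $\phi_{c'}$ are homotopic relative to $\mathbb{T}$. Thus $\phi_c$ depends only on the order $\varepsilon$ of the labels $1,2$ and the order $\delta$ of the labels $2,3$, and we write it as $\phi_{\varepsilon\delta}$.

If the singleton is $\{1\}$ then $\mathbb{T} \to P'$ factors through a map $\mathbb{T} \to S^1$ which collapses $l_1$. So $\mathbb{T} \to P$ extends over $D \times S^1$, and the restrictions of $\phi_{\varepsilon+}$ and $\phi_{\varepsilon-}$ to $D \times S^1$ are homotopic relative to $\mathbb{T}$. If the singleton is $\{3\}$, the same holds for the restrictions of $\phi_{+\delta}$ and $\phi_{-\delta}$ to $S^1 \times D$.

Since $D \times S^1$ and $S^1 \times D$ meet only in $\mathbb{T}$, the homotopy extension property lets us make all these restrictions agree. The four maps $\phi_{\varepsilon\delta}$ then glue to a map $\phi:S^2 \times S^2 \to Y_{123}$.

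\emph{Step 3: the contradiction.} The restriction of $\phi$ to the first sphere is formed from the null-homotopies of $l_1$ in $Y_{1|2|3}$ and $Y_{2|1|3}$. So it is $s_{12}$ followed by right multiplication by $\alpha_3$. This multiplication factors through the component of $Y_{1,1,2}$ in which the point $3$ has a larger third coordinate than the points $1$ and $2$. Let $g_{ij} \in H^2(\Conf_3;\Z)$ be the class pulled back from $S^2$ along the direction from the $i$-th point to the $j$-th. By lemma(\ref{lem:generator}), on the first sphere $g_{12}$ restricts to a generator, while $g_{23}$ and $g_{31}$ restrict to $0$. In the same way, on the second sphere $g_{23}$ restricts to a generator and the other two classes to $0$.

The existence of $\phi$ says that the Whitehead product of these two spheres vanishes in $\pi_3Y_{123}=\pi_3\Conf_3$. So there is a map $S^2 \times S^2 \to \Conf_3$ with the same restrictions. It pulls
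\[ g_{12}g_{23}+g_{23}g_{31}+g_{31}g_{12} \]
back to a generator of $H^4(S^2 \times S^2;\Z)$. But this class is zero in $H^4(\Conf_3;\Z)$, by the Arnold--Cohen relation \cite{Cohen}.
\end{proof}

\end{document}
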